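\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Chessboard level set theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the optimal constant in the chessboard theorem of Dybowski and G\'orka. Our main result is that, for a discretely continuous map from the $n$-dimensional chessboard to $\Z^{n-1}$, the number of level sets needed to join two opposite faces is $\Theta(2^n/n)$ in the worst case. The best previous bounds were $2$ and $(n-1)!$. For their weaker continuity conditions we determine the optimal constants up to a factor exponential in $n$, and find where the growth becomes superexponential.
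\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A \emph{level set theorem} says that a map which lowers dimension has to be constant along some long connected set. The basic example comes from Lebesgue's covering theorem \cite{HW}: every continuous map $[0,1]^n\to\R^{n-1}$ has a fiber with a component that meets two opposite faces of the cube (see \cite{DG, Dyb}). For maps between lattices a single fiber is no longer enough, and the purpose of this paper is to find out how many are needed.

We identify the cells of the $n$-dimensional chessboard with the points of $[k]^n$, where $[k]=\{1,\dots,k\}$. Two lattice points are \emph{neighbors} if their $\ell_\infty$-distance is $1$. Paths, cliques and connected sets of lattice points refer to this adjacency. A path in $[k]^n$ \emph{joins opposite faces} if, for some $i$, its $i$-th coordinate starts at $1$ and ends at $k$.

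For $0\le m\le n-1$, call a map $F\colon [k]^n\to\Z^{d}$ \emph{$m$-continuous} if
\[ \|F(a)-F(b)\|_\infty\le 1 \]
for all neighbors $a,b$ that agree in at least $m$ coordinates. These are the pairs of cells that share a face of dimension at least $m$. Thus $m=0$ is the condition on all pairs of neighbors, and it gets weaker as $m$ grows. A set $P\subset\Z^d$ is \emph{crossing} for $F$ if $F^{-1}(P)$ contains a path that joins opposite faces.

\begin{theorem*}[Dybowski--G\'orka \cite{DG}]
For all $n\ge2$ and $0\le m\le n-1$ there is a constant $C$ such that, for every $k$, every $m$-continuous map $[k]^n\to\Z^{n-1}$ has a connected crossing set of size at most $C$.
\end{theorem*}

Let $C(n,m)$ be the least such constant; it is denoted $\widehat C_{n,m}$ in \cite{DG}. Dybowski and G\'orka raised the problem of finding these numbers. They showed that $C(2,0)=C(2,1)=1$ and $C(3,0)=2$, and for $n\ge 3$ their arguments give
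\[ 2\le C(n,m)\le (n-1)!\,(m+1)^{n-1}. \]
We know of no improvement on these bounds, which leave open even whether $C(n,m)$ is unbounded. Our main result determines $C(n,m)$ up to a factor $2+o(1)$ for $m=0$, and in fact for almost all values of $m$.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $0\le m\le n-1$ we have $C(n,m)\ge\lceil 2^{n-1}/n\rceil$. If $m\le n-\sqrt{2n\ln(2n)}$, then
\[ C(n,m)\le\Big(1+O\Big(\sqrt{\tfrac{\ln n}{n}}\Big)\Big)\,\frac{2^n}{n}, \]
where the implied constant is absolute.
\end{theorem}

The upper bound is only useful for large $n$. The following simpler bound holds in every dimension. Together with the lower bound it recovers the values of $C(2,0)$ and $C(3,0)$.

\begin{prop}\label{prop:simple}
For every $n\ge 2$ we have $C(n,0)\le 2^{n-2}$.
\end{prop}

\subsection{}
Some restriction on $m$ is needed in Theorem \ref{thm:main}. When $n-m$ is much smaller than $\sqrt n$, an $m$-continuous map can expand volume, and the constant is then governed by the determinants of sign matrices.

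\begin{theorem}\label{thm:general}
For all $n\ge2$ and $0\le m\le n-1$ we have
\[ \frac{\sqrt{(n-1)!}}{(n-m)^{n-1}}\;\le\; C(n,m)\;\le\;\left(\sqrt{2\pi e}\,\Big(1+\frac{\sqrt n}{2(n-m)}\Big)\right)^{n-1}. \]
\end{theorem}

Since $(n-1)!\ge((n-1)/e)^{n-1}$ and $C(n,m)\ge1$, this gives the following.

\begin{corollary}\label{cor:root}
With absolute implied constants,
\[ C(n,m)^{1/(n-1)}=\Theta\Big(1+\frac{\sqrt n}{n-m}\Big). \]
\end{corollary}

In particular, $C(n,m)$ is at most exponential in $n$ precisely when $n-m=\Omega(\sqrt n)$. So the lower bound on $n-m$ required in Theorem \ref{thm:main} is best possible up to a factor $O(\sqrt{\ln n})$. At the other extreme we get $C(n,n-1)=n^{n/2}e^{O(n)}$.

\subsection{}
The upper bound in Theorem \ref{thm:main} rests on a statement about the target lattice alone. Let $X_d$ be the space of probability measures on $\Z^d$ whose support is a clique. This is the polyhedron of the clique complex of $\Z^d$, and it has dimension $2^d-1$. We say that $P\subset\Z^d$ \emph{hits} a subset of $X_d$ if $P$ meets the support of every measure in that subset.

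\begin{theorem}\label{thm:fibers}
Let $d\ge2$, put $K=\lceil\sqrt{3d\ln d}\,\rceil$ and $q=\lfloor d/2\rfloor-3K$, and suppose that $q\ge1$. Then every finite subcomplex of $X_d$ has a continuous map to a compact polyhedron of dimension at most $d$, each of whose fibers is hit by a clique of size at most $\lceil 2^d/q\rceil$.
\end{theorem}

The obvious map to try sends a measure to its barycenter. Its fibers are hit by cliques of size $2^{d-1}$, which is how we prove Proposition \ref{prop:simple}. Recording in addition the masses of $q$ classes of lattice points would give cliques of size $\lceil 2^d/q\rceil$, but it costs $q-1$ more dimensions. We make room for them by forgetting almost half of the information about the barycenter, in the region where its fibers are hard to hit. What makes this possible is that an affine subspace of dimension slightly below $d/2$ meets very few orthants. This is classical for open orthants (see \cite{Cover}), and we need a version for closed ones.

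In Section \ref{sec:hex} we prove Proposition \ref{prop:simple} and deduce Theorem \ref{thm:main} from Theorem \ref{thm:fibers}, which is proved in Section \ref{sec:fibers}. Theorem \ref{thm:general} is proved in Section \ref{sec:weak}.

\section{Crossing sets on the chessboard}\label{sec:hex}

Unless stated otherwise we put $d=n-1$ and $s=n-m$, and we write $t_+=\max(t,0)$. The case $k=1$ is trivial, so we assume $k\ge2$. For a point $x$ of the solid cube $[1,k]^n$, let
\[ N(x)=\{a\in[k]^n:\|a-x\|_\infty<1\} \]
be the vertex set of the smallest face of the unit grid containing $x$. The formula
\[ \pi_x(a)=\prod_{i=1}^n\big(1-|a_i-x_i|\big)_+ \]
defines a product probability measure on $[k]^n$ with support $N(x)$, and it depends continuously on $x$.

All of our upper bounds go through the following lemma.

\begin{lemma}\label{lem:cross}
Let $f\colon[1,k]^n\to Y$ be a continuous map to a compact polyhedron of dimension at most $n-1$. For each $z\in Y$, let $S_z\subset[k]^n$ be a set that meets $N(x)$ for every $x\in f^{-1}(z)$. Then some $S_z$ contains a path that joins opposite faces.
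\end{lemma}

We derive it from the Hex theorem of Gale \cite{Gale} (see also \cite{TT}). The method of coloring the cube through a barycentric subdivision of the target is the one used by Holmsen and Hubard \cite[Section 2]{HH}.

\begin{theorem*}[Hex]
Every coloring of $[\ell]^n$ with $n$ colors has a monochromatic path that joins opposite faces.
\end{theorem*}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
For $a\in[k]^n$ let $U(a)=\{x\in[1,k]^n:\|a-x\|_\infty<1\}$, and let $U_z$ be the union of the $U(a)$ with $a\in S_z$. This is an open set containing $f^{-1}(z)$. By compactness,
\[ W_z=Y\setminus f\big([1,k]^n\setminus U_z\big) \]
is an open neighborhood of $z$, and $f^{-1}(W_z)\subset U_z$.

Take an iterated barycentric subdivision of $Y$ in which the open star of every vertex lies in some $W_z$. Color each vertex by the dimension of the face of which it is the barycenter. This uses at most $n$ colors, and distinct vertices of the same color have disjoint open stars.

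Now cut $[1,k]^n$ into $\ell^n$ equal closed cubes, with $\ell$ so large that $f$ maps each of them into an open star. Choose such a star for each small cube, and give the cube its color. The Hex theorem provides a monochromatic path of small cubes joining two opposite faces, say $x_i=1$ and $x_i=k$. Consecutive cubes intersect, so their stars intersect and are therefore equal. Hence the union of the path is a connected set $\Gamma$ contained in a single $U_z$.

The open sets $U(a)$ with $a\in S_z$ cover $\Gamma$. So there is a sequence of them in which consecutive sets intersect, the first meets the face $x_i=1$, and the last meets the face $x_i=k$. Consecutive centers are at distance less than $2$, the first has $a_i=1$, and the last has $a_i=k$. These centers give the required path.
\end{proof}

The next lemma replaces a map to $\Z^d$ by a continuous map to $X_d$. We use the bounded differences inequality \cite[Theorem 6.2]{BLM}: if a function $D$ of $n$ independent random variables changes by at most $1$ when one variable is changed, then each of the events $D\ge\mathbb{E}D+t$ and $D\le\mathbb{E}D-t$ has probability at most $e^{-2t^2/n}$, for every $t>0$.

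\begin{lemma}\label{lem:measure}
Let $F\colon[k]^n\to\Z^d$ be $m$-continuous, where $m=0$ or $s\ge\sqrt{2n\ln(2n)}$. Then there is a continuous map $x\mapsto\mu_x$ from $[1,k]^n$ to $X_d$ such that $\supp\mu_x\subset F(N(x))$ for every $x$.
\end{lemma}

\begin{proof}
If $m=0$, then $F(N(x))$ is a clique, and we let $\mu_x$ be the image of $\pi_x$ under $F$.

In the other case we first trim the tails of the coordinates $F_1,\dots,F_d$ of $F$. Put $\theta=1/(2n)$ and
\[ l_j(a)=\pi_x\{c:F_j(c)\le F_j(a)\},\qquad u_j(a)=\pi_x\{c:F_j(c)\ge F_j(a)\}. \]
The weights
\[ \omega_x(a)=\pi_x(a)\prod_{j=1}^d\big(l_j(a)-\theta\big)_+\big(u_j(a)-\theta\big)_+ \]
are continuous in $x$. The set $\{a:l_j(a)\le\theta\}$ has $\pi_x$-measure at most $\theta$, as one sees by taking an element of it with the largest value of $F_j$. The same holds for $u_j$. Since $2d\theta<1$, the weights are not all zero. Normalize them to a probability measure, and let $\mu_x$ be its image under $F$.

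We must check that $\supp\mu_x$ is a clique. Suppose that $a$ and $b$ have positive weight and $F_j(b)\ge F_j(a)+2$. Then the sets
\[ A=\{c\in N(x):F_j(c)\le F_j(a)\},\qquad B=\{c\in N(x):F_j(c)\ge F_j(b)\} \]
both have $\pi_x$-measure greater than $\theta$. Let $D$ be the Hamming distance to $A$. It vanishes on $A$, and it exceeds $s$ on $B$ because $F$ is $m$-continuous. According as $\mathbb{E}D\ge s/2$ or $\mathbb{E}D<s/2$, the set $A$ or the set $B$ has measure at most $e^{-s^2/(2n)}\le\theta$. This is a contradiction.
\end{proof}

For $\mu\in X_d$, write $y=y(\mu)=\sum_v\mu(v)\,v$ for its barycenter. On the support of $\mu$ each coordinate takes either one value or two consecutive values, and in the second case its mean lies strictly between them. Therefore
\begin{equation}\label{eq:box}
\supp\mu\subset Q(y):=\prod_{i=1}^d\big\{\lfloor y_i\rfloor,\lceil y_i\rceil\big\}.
\end{equation}

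\begin{proof}[Proof of Proposition \ref{prop:simple}]
Let $F$ be $0$-continuous, take $\mu_x$ from Lemma \ref{lem:measure}, and put $f(x)=y(\mu_x)$. This maps into a large cube in $\R^d$. The clique $P_z=\{v\in Q(z):v_1=\lfloor z_1\rfloor\}$ has at most $2^{d-1}$ points and meets the support of every measure in $X_d$ with barycenter $z$. Lemma \ref{lem:cross}, applied with $S_z=F^{-1}(P_z)$, shows that some $P_z$ is crossing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the lower bound let $p=\lceil 2^d/n\rceil-1$, so that $np<2^d$. We may assume $p\ge1$. List all the $p$-element subsets of $\{0,1\}^d$ as $P_1,\dots,P_k$, and for $a\in[k]^n$ choose
\[ F(a)\in\{0,1\}^d\setminus(P_{a_1}\cup\dots\cup P_{a_n}). \]
The values of $F$ form a clique, so $F$ is $m$-continuous for every $m$. Suppose that $|P|\le p$. Then $P\cap\{0,1\}^d\subset P_j$ for some $j$. A path that joins opposite faces passes through a point with some coordinate equal to $j$, and the value of $F$ at this point is not in $P$. Hence $P$ is not crossing.

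For the upper bound we may assume that $n$ is large enough for Theorem \ref{thm:fibers} to apply. Let $F$ be $m$-continuous and take $\mu_x$ from Lemma \ref{lem:measure}. These measures lie in the finite subcomplex of $X_d$ spanned by the values of $F$. Let $\Phi$ be the map given by Theorem \ref{thm:fibers} on this subcomplex, and let $P_z$ be a clique of size at most $\lceil 2^d/q\rceil$ that hits $\Phi^{-1}(z)$. If $\Phi(\mu_x)=z$, then $P_z$ meets $\supp\mu_x\subset F(N(x))$. So Lemma \ref{lem:cross} applies to $f(x)=\Phi(\mu_x)$ and $S_z=F^{-1}(P_z)$, and some $P_z$ is crossing. Cliques are connected and $q=n/2-O(\sqrt{n\ln n})$, which gives the stated bound.
\end{proof}

\section{Fibers of the clique complex}\label{sec:fibers}

\subsection{}
We begin by counting orthants. For $\eps\in\{\pm1\}^d$ let
\[ O_\eps=\{\xi\in\R^d:\eps_i\xi_i\ge0\text{ for all }i\}. \]
Fix positive integers $r$ and $K$ with $r+2K\le d/2$. Let $V\subset\R^d$ be the $r$-dimensional space of vectors $(g(1),\dots,g(d))$, where $g$ is a real polynomial of degree less than $r$. Call a vector \emph{sparse} if it has at most $K$ nonzero coordinates.

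\begin{lemma}\label{lem:orthants}
Let $L$ be a translate of $V$. At most $4d\,e^{-K^2/d}\,2^d$ of the orthants $O_\eps$ contain a point of $L$ that is not sparse.
\end{lemma}

Recall that $\mathcal O\subset\{\pm1\}^d$ \emph{shatters} $S\subset[d]$ if every sign pattern on $S$ is the restriction of a member of $\mathcal O$. The link between shattering and the orthants met by a convex set goes back to Lawrence \cite{Law}. We use Pajor's form of the Sauer--Shelah lemma \cite{Pajor}.

\begin{lemma*}[Pajor]
Every $\mathcal O\subset\{\pm1\}^d$ shatters at least $|\mathcal O|$ subsets of $[d]$.
\end{lemma*}

\begin{proof}[Proof of Lemma \ref{lem:orthants}]
Two points of $L$ that agree in $r$ coordinates are equal. Two sparse vectors agree in at least $d-2K\ge r$ coordinates, so $L$ contains at most one sparse point $\xi^*$. If there is one, the rest of $L$ is the union of the $2d$ convex sets $\{\xi\in L:\xi_i>\xi_i^*\}$ and $\{\xi\in L:\xi_i<\xi_i^*\}$. So it is enough to show that a convex set $M\subset L$ with no sparse point meets at most $2e^{-K^2/d}\,2^d$ orthants.

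Let $\mathcal O=\{\eps:O_\eps\cap M\ne\emptyset\}$, and let $\mathcal Z$ be the family of all $S\subset[d]$ on which some point of $M$ vanishes. We claim that every set $S$ shattered by $\mathcal O$ belongs to $\mathcal Z$. For each sign pattern on $S$ choose a point of $M$ whose coordinates in $S$ weakly have these signs, and project the chosen points to $\R^S$. If the origin were not in their convex hull, some $c\in\R^S$ would have positive inner product with all of them. This fails for a pattern opposite to the signs of $c$. So the origin is in the convex hull, and the claim follows from the convexity of $M$. By Pajor's lemma, $|\mathcal O|\le|\mathcal Z|$.

By Hoeffding's inequality, at most $e^{-2K^2/d}\,2^d$ subsets of $[d]$ have size less than $r+K\le d/2-K$. Now fix $t$ with $r+K\le t\le d$, and choose $t$ distinct indices uniformly at random, one after another. At most one point of $M$ vanishes on the first $r$ of them. If there is such a point, it has more than $K$ nonzero coordinates, and the chosen set belongs to $\mathcal Z$ only if all the remaining indices avoid these coordinates. This has probability at most
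\[ (1-K/d)^{t-r}\le e^{-K^2/d}. \]
Summing over $t$ gives $|\mathcal Z|\le 2e^{-K^2/d}\,2^d$.
\end{proof}

\subsection{}
We now construct the map of Theorem \ref{thm:fibers}. Let $K$ and $q$ be as in its statement and put $r=q+K$, so that $r+2K\le d/2$. Fix a linear map $A\colon\R^d\to\R^{d-r}$ with kernel $V$. For $v\in\Z^d$ let $\eps(v)=((-1)^{v_1},\dots,(-1)^{v_d})$, and note that $\eps$ is injective on every clique. By a half-integer we mean an element of $\Z+\frac12$. To each $\mu\in X_d$, with barycenter $y$, we attach five quantities $\eta,\xi,\tau,\rho,w$.

First we round $y$. Let $h\colon\R\to\R$ be the continuous nondecreasing function given by $h(u+1)=h(u)+1$ and
\[ h(u)=\begin{cases} du/2 & \text{if } |u|\le 1/d,\\ 1/2 & \text{if } 1/d\le u\le 1-1/d.\end{cases} \]
Put $\eta_i=h(y_i)$, and let $B(\eta)=\{v\in\Z^d:\|v-\eta\|_\infty\le\frac12\}$, which is a clique.

\begin{lemma}\label{lem:round}
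The support of $\mu$ meets $B(\eta)$.
\end{lemma}

\begin{proof}
Choose $v$ at random according to $\mu$. If $\dist(y_i,\Z)\ge1/d$, then $|v_i-\eta_i|=\frac12$ by \eqref{eq:box}. Otherwise let $a$ be the integer nearest to $y_i$. Then $|a-\eta_i|<\frac12$, and by \eqref{eq:box} the probability that $v_i\ne a$ equals $|y_i-a|<1/d$. By the union bound, $v\in B(\eta)$ with positive probability.
\end{proof}

Next, let $\varphi\colon\R\to\R$ take the value $(-1)^a/2$ at each integer $a$ and be linear between consecutive integers. Put $\xi_i=\varphi(\eta_i)$. Then $|\xi_i|$ is the distance from $\eta_i$ to the nearest half-integer, and
\begin{equation}\label{eq:orthant}
\xi\in O_{\eps(v)}\quad\text{for every }v\in B(\eta).
\end{equation}
Let $\tau$ be the $(K+1)$-st largest of the numbers $|\xi_1|,\dots,|\xi_d|$.

We then round a second time. For $0\le t\le\frac14$ define
\[ g_t(u)=\begin{cases} b & \text{if } |u-b|\le t \text{ for a half-integer } b,\\[2pt] a+\dfrac{u-a}{1-2t} & \text{if } |u-a|\le\frac12-t \text{ for an integer } a.\end{cases} \]
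This is jointly continuous in $t$ and $u$. Put $\rho_i=g_t(\eta_i)$ with $t=\min(\tau,\frac14)$. If $\tau\le\frac14$, then all but at most $K$ coordinates of $\rho$ are half-integers.

Finally, partition $\{\pm1\}^d$ into classes $E_1,\dots,E_q$ of size at most $\lceil 2^d/q\rceil$, and put $w_j=\mu\{v:\eps(v)\in E_j\}$. The vector $w$ lies in a simplex of dimension $q-1$.

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
On the given finite subcomplex define
\[ \Phi(\mu)=\Big(\tau,\ \rho,\ A\xi,\ \big(\tfrac14-\tau\big)_+w,\ \big(\tau-\tfrac14\big)_+\eta\Big). \]
This map is continuous, and it is semialgebraic because $y$ stays in a bounded set. We use two standard facts: semialgebraic maps do not raise dimension, and a compact semialgebraic set is homeomorphic to a polyhedron of the same dimension \cite[Sections 2.8 and 9.2]{BCR}.

Where $\tau\ge\frac14$, the value of $\Phi$ is a semialgebraic function of $\eta\in\R^d$. Where $\tau<\frac14$, it is a semialgebraic function of $(\tau,\rho,A\xi,w)$. Here $\rho$ lies in a finite union of $K$-dimensional affine subspaces, so this quadruple lies in a semialgebraic set of dimension at most
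\[ 1+K+(d-r)+(q-1)=d. \]
Hence the image of $\Phi$ is homeomorphic to a compact polyhedron of dimension at most $d$.

Now fix a nonempty fiber of $\Phi$. The quantities $\tau$, $\rho$ and $A\xi$ are constant on it.

Suppose first that $\tau>\frac14$. Then $\eta$ is also constant on the fiber, and $B(\eta)$ hits the fiber by Lemma \ref{lem:round}. More than $K$ coordinates of $\eta$ are not half-integers, so $|B(\eta)|\le2^{d-K-1}$. This is at most $2^d/q$, since $2^K\ge d\ge q$.

Suppose from now on that $\tau\le\frac14$. We claim that the box $Q(y)$ is constant on the fiber. If $\rho_i$ is a half-integer $b$, then $|\eta_i-b|\le\frac14$. Since $h$ is nondecreasing and fixes the integers, $y_i$ lies strictly between $b-\frac12$ and $b+\frac12$. If $\rho_i$ is not a half-integer, then $\rho_i$ and $\tau$ determine $\eta_i$, which is not a half-integer either and so determines $y_i$. This proves the claim. Call the common box $Q$. By \eqref{eq:box}, it contains the support of every measure in the fiber.

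If $\tau<\frac14$, then $w$ is constant on the fiber. Choose $j$ with $w_j>0$. The clique $\{v\in Q:\eps(v)\in E_j\}$ hits the fiber and has at most $\lceil 2^d/q\rceil$ points.

If $\tau=\frac14$, then for all measures in the fiber the vector $\xi$ lies in one translate $L$ of $V$, and it is not sparse. By Lemma \ref{lem:round} and \eqref{eq:orthant}, the fiber is hit by the clique
\[ \{v\in Q: O_{\eps(v)}\text{ contains a point of $L$ that is not sparse}\}. \]
By Lemma \ref{lem:orthants} and the choice of $K$, its size is at most $4d^{-2}\,2^d\le 2^d/q$.
\end{proof}

\section{Crossing sets under weak continuity}\label{sec:weak}

\subsection{}
For the lower bound in Theorem \ref{thm:general}, we map the layers of the chessboard to the cosets of a sparse lattice and then round.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:general}]
The expected square of the determinant of a uniformly random $d\times d$ matrix with entries $\pm1$ equals $d!$, since the cross terms in its expansion have mean zero (an observation of Szekeres and Tur\'an \cite{ST}). So there is such a matrix $H$ with $\Delta:=|\det H|\ge\sqrt{d!}$.

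Choose a sequence $\gamma\colon\Z\to\Z^d$, periodic with some period $T$, that visits all $\Delta$ cosets of $H\Z^d$ and satisfies $\|\gamma(t+1)-\gamma(t)\|_\infty\le1$. Take $k\ge T\Delta$. For $a=(a',a_n)\in[k]^d\times[k]$ put
\[ G(a)=Ha'+\gamma(a_n),\qquad F(a)=\lfloor G(a)/s\rfloor, \]
where we round each coordinate. If two neighbors differ in at most $s$ coordinates, then their values under $G$ are at $\ell_\infty$-distance at most $s$. Hence $F$ is $m$-continuous.

We claim that $G$ takes at least $\Delta$ values on every path that joins opposite faces. If the faces are $a_n=1$ and $a_n=k$, then $a_n$ runs through a full period of $\gamma$, and $G$ takes a value in every coset. Otherwise $a'$ takes at least $k$ values along the path. Since $H$ is injective, each value of $G$ arises from at most $T$ of them, and so $G$ takes at least $k/T\ge\Delta$ values.

Each value of $F$ comes from at most $s^d$ values of $G$. Therefore every crossing set has at least $\Delta/s^d$ points.
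\end{proof}

\subsection{}
For the upper bound we use the following consequence of the Efron--Stein inequality \cite[Corollary 3.2]{BLM}: if a function of $n$ independent random variables changes by at most $c$ when one variable is changed, then its variance is at most $nc^2/4$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:general}]
Let $F$ be $m$-continuous, and let $f(x)=\sum_a\pi_x(a)F(a)$. This is a continuous map from $[1,k]^n$ into a large cube in $\R^d$.

Fix $x$ and $j\in[d]$, and let $\delta$ denote the Hamming distance on $N(x)$. We can move within $N(x)$ by changing up to $s$ coordinates at a time, so $|F_j(a)-F_j(b)|\le\lceil\delta(a,b)/s\rceil$ for $a,b\in N(x)$. It follows that the function
\[ G_j(a)=\min_{b\in N(x)}\big(F_j(b)+\delta(a,b)/s\big) \]
satisfies $0\le F_j-G_j\le1$ on $N(x)$. It changes by at most $1/s$ when one coordinate is changed. So with respect to $\pi_x$ the standard deviation of $G_j$ is at most $\sqrt n/(2s)$, and that of $F_j$ is at most
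\[ \sigma=\frac{\sqrt n}{2s}+\frac12. \]
Summing the variances over $j$, we find $a\in N(x)$ with $\|F(a)-f(x)\|_2\le\sigma\sqrt d$.

Let $P_z$ be the set of lattice points within Euclidean distance $\sigma\sqrt d$ of $z$. By Lemma \ref{lem:cross}, applied with $S_z=F^{-1}(P_z)$, some $P_z$ is crossing. It is connected, because moving one coordinate a step towards a fixed lattice point nearest to $z$ does not increase the distance to $z$. The unit cubes centered at the points of $P_z$ lie in a ball of radius $(\sigma+\frac12)\sqrt d$, whose volume is at most $\big(\sqrt{2\pi e}\,(\sigma+\frac12)\big)^d$. This is the required bound on $|P_z|$.
\end{proof}

\section{Concluding remarks}

The upper bound in \cite{DG} comes from coloring $\Z^d$ with $d+1$ colors so that the monochromatic components are small, and pulling the coloring back to the chessboard. No such coloring can give an exponential bound, by a volume argument as in \cite{VW}. Suppose that all components have size at most $c$. For the components $S$ of one color, the sets $S+[0,2]^d$ have disjoint interiors, and by the Brunn--Minkowski inequality each has volume at least $|S|(1+c^{-1/d})^d$. Comparing densities gives $(1+c^{-1/d})^d\le d+1$, so $c\ge((1-o(1))\,d/\ln d)^d$.

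When the target has much smaller dimension than the chessboard, the room created in Section \ref{sec:fibers} is available for free. The following bounds are asymptotically equal when $d=o(n)$ and $2^d/n\to\infty$.

\begin{claim}
Let $1\le d\le n-1$. Every $0$-continuous map $[k]^n\to\Z^d$ has a crossing clique of size at most $\lceil 2^d/(n-d)\rceil$, and some such map has no crossing set of size less than $\lceil 2^d/n\rceil$.
\end{claim}

\begin{proof}
The lower bound construction in Theorem \ref{thm:main} works for every $d$. For the upper bound, let $\mu_x$ be the image of $\pi_x$ and define $w$ as in Section \ref{sec:fibers}, with $q=n-d$ classes. The map $x\mapsto(y(\mu_x),w(\mu_x))$ takes values in a polytope of dimension $n-1$. To a value $(y,w)$ assign the clique $\{v\in Q(y):\eps(v)\in E_j\}$ for some $j$ with $w_j>0$, and apply Lemma \ref{lem:cross} to the preimages of these cliques.
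\end{proof}

For $d=n-1$, Theorem \ref{thm:main} gives the order of magnitude but not the leading constant. The factor $2$ between our bounds arises because the subspace $V$ has dimension about $d/2$. A generic subspace of dimension $(\frac12+\alpha)d$, with $\alpha>0$ fixed, meets almost all orthants \cite{Cover}, so Lemma \ref{lem:orthants} cannot be improved in this respect.

\begin{problem}
Does $n\,2^{-n}\,C(n,0)$ converge, and if so, to which number in $[\frac12,1]$?
\end{problem}

There is also a small gap between the range of Theorem \ref{thm:main} and the threshold in Corollary \ref{cor:root}.

\begin{problem}
Is $C(n,m)=O(2^n/n)$ whenever $(n-m)/\sqrt n\to\infty$?
\end{problem}

\end{document}
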